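\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\Large Existence and stability of field-reversed plasma rings\\
in a uniform magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\sc Abstract}.-
The energy of the two-species relativistic Vlasov--Maxwell system in $\RR^3$,
with a uniform applied magnetic field, is minimised over the axisymmetric
states whose distribution functions are, at each value of the canonical
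angular momentum, rearrangements of prescribed functions.
For a sufficiently dense neutral plasma of axis-encircling particles with
non-zero total canonical angular momentum, minimising sequences are shown to
be compact up to translation.
The minimisers are steady rings of compact support that reverse the applied
field. They form a set that is nonlinearly stable to axisymmetric
perturbations in the energy norm.

\bigskip

\noindent
{\sc R\'{e}sum\'{e}}.-
On minimise l'\'{e}nergie du syst\`{e}me de Vlasov--Maxwell relativiste, dans
un champ magn\'{e}tique uniforme, sur une classe de r\'{e}arrangements \`{a}
moment cin\'{e}tique canonique fix\'{e}.
On obtient, \`{a} densit\'{e} assez grande, des anneaux de plasma
stationnaires \`{a} support compact qui inversent le champ appliqu\'{e}, et
dont l'ensemble est stable par perturbations axisym\'{e}triques.

\bigskip

\section{Introduction.}\label{S1}

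We prove that a uniform magnetic field, without walls, mirror coils or an
applied electric field, can hold a finite quantity of collisionless plasma in
stable equilibrium in $\RR^3$.
Such a field does not restrict motion along its own direction, so the axial
confinement has to come from the currents of the plasma itself.
The equilibria are found by minimising the energy of the relativistic
Vlasov--Maxwell system subject to constraints that are all conserved by
axisymmetric motion.
They are rings whose current is strong enough to reverse the magnetic flux
through a disc, and so are kinetic examples of the
{\em field-reversed configurations} of plasma physics.

We show that minimising sequences are compact up to axial translation, and
deduce that an axisymmetric plasma starting near the set of minimisers stays
near it. Distance is measured, initially and subsequently, by the norm
\begin{equation}\label{norm}
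\|(f_+,f_-,E,B)\|_\fX:=\sum_{\sigma=\pm}\int_{\RR^6}
\sqrt{m_\sigma^2+|p|^2}\,|f_\sigma|\rd x\rd p+\|E\|_2+\|B\|_2 .
\end{equation}
The perturbed plasma need not be neutral or satisfy the constraints, and the
masses $m_\pm>0$ are arbitrary.
No claim is made about perturbations that break the symmetry, or about
uniqueness of the minimisers.
The theorems are stated in Subsection \ref{results}.

\subsection{Formulation.}\label{formul}

Let the applied field be $be_3$, where $b>0$, and let the speed of light be $1$.
Particles of charge $\sigma=\pm1$ have phase-space density $f_\sigma\geq0$ and
energy $\gamma=\sqrt{m_\sigma^2+|p|^2}$, and the fields they generate are $E$
and $B$. The equations are
\begin{equation}\label{VM}
\begin{cases}
\partial_tf_\sigma+\dfrac{p}{\gamma}\cdot\nabla_xf_\sigma
+\sigma\Big(E+\dfrac{p}{\gamma}\times(be_3+B)\Big)\cdot\nabla_pf_\sigma=0,\\[2mm]
\partial_tE=\curl B-j,\quad \partial_tB=-\curl E,\quad \dv E=\rho,\quad \dv B=0,
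\end{cases}
\end{equation}
where $\rho_\sigma=\int f_\sigma\rd p$, $\rho=\rho_+-\rho_-$ and
$j=\sum_\sigma\sigma\int\gamma^{-1}pf_\sigma\rd p$.
A {\em state} is a quadruple $s=(f_+,f_-,E,B)$ of finite norm \eqref{norm},
symmetric under rotations about the $x_3$-axis, with $f_\pm\geq0$,
$\dv E=\rho$ and $\dv B=0$. Writing $T=\gamma-m_\sigma$, its energy is
\[
H(s)=\sum_\sigma\int Tf_\sigma\rd x\rd p+\tfrac12\|E\|_2^2+\tfrac12\|B\|_2^2 .
\]

We use cylindrical coordinates $(r,\theta,z)$, and write
$\Pi=\{(r,z)\mid r>0\}$ and
$\dot H^1=\{\vartheta\in L^6(\RR^3)\mid\nabla\vartheta\in L^2\}$.
Let $\sU$ be the Hilbert space of axisymmetric functions $u$ with
$ue_\theta\in\dot H^1$, normed by
\[
\|u\|^2=\|\nabla(ue_\theta)\|_2^2=\int_{\RR^3}(|\nabla u|^2+r^{-2}u^2)\rd x .
\]
The field $B$ of a state has a unique divergence-free vector potential in
$\dot H^1$, whose $\theta$-component we call $-u$. Then $u\in\sU$ and, since
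poloidal and azimuthal fields are orthogonal,
\begin{equation}\label{split}
\|B\|_2^2=\|u\|^2+\|B+\curl(ue_\theta)\|_2^2 .
\end{equation}
The flux of $be_3+B$ through the coaxial disc of radius $r$ at height $z$ is
$2\pi\psi$, where
\[
\psi=\tfrac12br^2-ru .
\]
In a smooth axisymmetric solution each particle conserves its canonical angular
momentum $rp_\theta+\sigma\psi$. We use instead $\ell=-\sigma rp_\theta-\psi$,
so that
\begin{equation}\label{ptheta}
-\sigma p_\theta=\frac{\ell+\psi}{r}=w_\ell(r)-u,
\qquad w_\ell(r):=\frac{\ell}{r}+\frac{br}{2}.
\end{equation}
In the applied field alone, $\ell>0$ means that the orbit encircles the axis.

Call $\alpha=(\sigma,\ell)$ the {\em label} of a particle, and put
$q=(p_r,p_z)$ and $\xi=(r,z,q)\in X:=\Pi\times\RR^2$.
Using \eqref{ptheta} to eliminate $p_\theta$, we regard $(f_+,f_-)$ as one
function $g(\alpha,\xi)$. The measure $\sum_\sigma\mathrm{d}x\rd p$ becomes
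$\mathrm{d}\alpha\rd\xi$, where $\mathrm{d}\alpha=\sum_\sigma\mathrm{d}\ell$
and $\mathrm{d}\xi=2\pi\rd r\rd z\rd q$. Integrals of $g$ are taken with
respect to this measure unless otherwise indicated.
The motion preserves phase volume, $f_\sigma$ and $\ell$, and therefore
conserves
\[
\Phi_g(\alpha,c):=\int_X(g(\alpha,\xi)-c)_+\rd\xi\qquad(c\geq0).
\]
Our problem is to minimise $H$ when $\Phi_g$ is prescribed.

\subsection{Background.}

The virial theorem forbids a localised plasma equilibrium in the absence of
external forces; see Shafranov \cite{Sh}, and Holmer and Zhang \cite{HZ} for a
version on $\RR^2\times\mathbb{T}$.
That a uniform field should suffice is a premise of the physical theory of
field-reversing particle rings and field-reversed configurations, for which we
refer to Lovelace, Larrabee and Fleischmann \cite{LLF} and the review of
Steinhauer \cite{St}.
The importance of the sign of $\ell$ for confinement is well known in that
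literature, where self-consistent kinetic equilibria are usually computed
numerically from an assumed distribution function.

The rigorous constructions known to us use other geometries or other means of
confinement.
Rein \cite{Re}, Batt and Fabian \cite{BF} and Zhang \cite{Z1,Z2} work in
bounded vessels, and Weber \cite{We} in an infinite cylinder.
Belyaeva, Gebhard and Skubachevskii \cite{BGS} treat mirror and tokamak fields
for the Vlasov--Poisson system, which omits the magnetic field of the plasma.
Guo \cite{G1,G2} proved nonlinear stability of certain symmetric magnetic
equilibria in bounded or periodic settings by the energy--Casimir method.
Lin and Strauss \cite{LS1,LS2} and Ben-Artzi and Holding \cite{BH} gave
criteria for linear stability or instability of axisymmetric equilibria in
$\RR^3$ confined by suitable external fields, and Nguyen and Strauss \cite{NS}
did so in a solid torus.
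To our knowledge it has remained open whether a uniform field admits any
nonlinearly stable plasma of compact support in $\RR^3$, even within the
axisymmetric class.

\subsection{Methodology.}

Extremising energy over rearrangements goes back to Gardner \cite{Ga} for
plasmas and to Arnol$^\prime$d \cite{Ar} and Benjamin \cite{Be} for fluids.
Rearrangement with respect to particle energy at fixed angular momentum was
used for stellar systems by Lemou, M\'ehats and Rapha\"el \cite{LMR}.
We take two devices from Burton's work \cite{Bu} on vortex pairs.
One is to exclude the Dichotomy case of concentration-compactness \cite{Li} by
placing compactly supported solutions of a relaxed problem side by side.
The other is to prove compactness for sequences that merely approach the
constraint set.
Our relaxed problem allows particles to be lost and the remainder to be shared
among infinitely distant clusters, as with the generalised minimisers of
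\cite{KMN}.

The obstacle is that clusters of plasma need not attract.
If particles of one sign escape along the field lines, the clusters left behind
may carry like charges, whose repulsion outweighs any magnetic force at long
range.
We show that a dense plasma expels the magnetic flux from a large region, in
which at least one species is tightly bound whatever the electric potential may
be. Neutrality and a maximum principle then show that both species are bound,
so nothing escapes.
Finally, a virial identity shows that the magnetic moments of all clusters
point the same way, so that neutral clusters can be made to attract.

\section{Preliminaries and Statements of Results.}\label{S2}

Here we specify the constraint set and its relaxation, state the theorems and
collect some elementary estimates.

\subsection{Rearrangements and the relaxed problem.}\label{rearr}

Fix a bounded Borel function $G(\alpha,\xi)\geq0$, and put
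\[
\omega(\alpha)=|\{\xi\mid G(\alpha,\xi)>0\}|,\qquad
\nu_\sigma(\ell)=\int_XG(\sigma,\ell,\xi)\rd\xi .
\]
We assume throughout:
\begin{itemize}
\item[(A1)] $G=0$ unless $\ell\in\Lambda=[\ell_0,\ell_1]\subset(0,\infty)$,
and $\omega$ is bounded by a constant $\omega_0$;
\item[(A2)] $\int\nu_+=\int\nu_-$, but $\nu_+$ and $\nu_-$ are not equal almost
everywhere.
\end{itemize}
The first part of (A2) is neutrality. The second part holds in particular if
the total canonical angular momentum $\int\ell(\nu_--\nu_+)\rd\ell$ is
non-zero.

For $N>0$ let $g_0=NG$, $K=\sup g_0$ and $\Phi_0=\Phi_{g_0}$, and let
$g_0^*(\alpha,\cdot)$ be the right-continuous decreasing rearrangement of
$g_0(\alpha,\cdot)$ on $[0,\infty)$.
Let $\sR$ be the set of states with $\Phi_g(\alpha,\cdot)=\Phi_0(\alpha,\cdot)$
for almost every $\alpha$; this says that $g(\alpha,\cdot)$ is a rearrangement
of $g_0(\alpha,\cdot)$. Define
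\[
H_0=\inf_\sR H,\qquad \Sigma=\{s\in\sR\mid H(s)=H_0\},\qquad
D(g)=\int\sup_{c\geq0}\,(\Phi_g(\alpha,c)-\Phi_0(\alpha,c))_+\rd\alpha .
\]
Note that $|D(g)-D(g')|\leq\|g-g'\|_1$, and that $D(g)=0$ implies $g\leq K$ and
$g=0$ for $\ell\notin\Lambda$.

In the variables $(\alpha,\xi)$ the kinetic energy of a particle depends on $u$:
\[
T=T_u=\sqrt{m_\sigma^2+|q|^2+(w_\ell-u)^2}-m_\sigma .
\]
Let $\tau(\alpha)=\sqrt{m_\sigma^2+2b\ell}-m_\sigma$ for $\ell\in\Lambda$ and
$\tau(\alpha)=0$ otherwise. Let $\tau_0>0$ and $\tau_1$ be the least and
greatest values of $\tau$ for $\ell\in\Lambda$.
Since $w_\ell\geq\sqrt{2b\ell}$ for $\ell>0$, and $T_u$ is $1$-Lipschitz in $u$,
\begin{equation}\label{thresh}
T_u\geq\tau-|u| .
\end{equation}
Thus $\tau$ is the least energy of a particle that has escaped from the plasma.

A {\em cluster} is a triple $(g,u,E)$ with $g\geq0$, $u\in\sU$,
$E\in L^2(\RR^3;\RR^3)$, $\int\gamma g<\infty$ and $\dv E=\rho$, where
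$\rho_\sigma=r^{-1}\iint g\rd q\rd\ell$.
An {\em ensemble} is a sequence $S=(g^k,u^k,E^k)_{k\in\NN}$ of clusters, some
of which may be zero, with
$\sum_k(\int\gamma g^k+\|u^k\|^2+\|E^k\|_2^2)<\infty$.
We regard it as a single triple $(g,u,E)$ on countably many disjoint copies of
space. Accordingly, {\em integrals, measures and squared norms associated with
an ensemble include a sum over $k$}, in particular the integral defining
$\Phi_g$. Put
\[
H(S)=\int T_ug+\tfrac12\|u\|^2+\tfrac12\|E\|_2^2,\qquad W(S)=H(S)-\int\tau g .
\]
Let $W_0$ be the infimum of $W$ over ensembles with $D(g)=0$, so that
$-\int\tau g_0\leq W_0\leq0$. An ensemble with $D(g)=0$ and $W(S)=W_0$ is a
{\em relaxed minimiser}.
Every state $s$ defines an ensemble $S$ with at most one non-zero cluster, and
$H(S)\leq H(s)$ by \eqref{split}.

\subsection{Results.}\label{results}

There is a number $N_0$, depending only on $G$, $b$ and $m_\pm$, such that the
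following three theorems hold for every $N\geq N_0$.

\begin{theorem}[{\bf Existence}]\label{thm1}
The set $\Sigma$ is non-empty. Each of its elements is a steady solution of
\eqref{VM} in the sense of distributions, and has the following properties:\\
{\rm(i)} $E=-\nabla\varphi$ and $B=-\curl(ue_\theta)$ are continuous, and
$f_\sigma=F_\sigma(\gamma+\sigma\varphi,\ell)$ for bounded functions $F_\sigma$
that are non-increasing in their first argument;\\
{\rm(ii)} $f_+$ and $f_-$ have compact support, and vanish for $x$ near the
axis;\\
{\rm(iii)} $\psi$ takes negative values, so the total magnetic flux through
some coaxial disc is opposite to the applied field.
\end{theorem}

\begin{theorem}[{\bf Compactness}]\label{thm2}
Let $(s_n)$ be a sequence of states with $D(g_n)\to0$, $\int g_n\to\int g_0$
and $\limsup H(s_n)\leq H_0$. Then there are axial translates of a subsequence
of $(s_n)$ that converge in $\|\,\|_\fX$ to an element of $\Sigma$.
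\end{theorem}

\noindent
{\bf Definition.}
An {\em admissible solution} on $[0,t^*)$, where $0<t^*\leq\infty$, is a family
of states $s(t)$ that satisfies \eqref{VM} in the sense of distributions and,
for each $t$,
\[
H(s(t))\leq H(s(0)),\qquad \int g(t)=\int g(0),\qquad
\Phi_{g(t)}(\alpha,\cdot)\leq\Phi_{g(0)}(\alpha,\cdot)\ \mbox{ for a.e. }\alpha .
\]

Classical axisymmetric solutions with finite energy and compactly supported
$f_\pm$ are admissible, with equality throughout.
We allow inequalities because these are what weak limits of approximate
solutions, such as those of DiPerna and Lions \cite{DL}, can be expected to
retain. The Cauchy problem itself is not studied here.

\begin{theorem}[{\bf Stability}]\label{thm3}
To each $\varepsilon>0$ there corresponds $\delta>0$ such that every admissible
solution with $\dist_\fX(s(0),\Sigma)<\delta$ satisfies
$\dist_\fX(s(t),\Sigma)<\varepsilon$ for all $t\in[0,t^*)$.
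\end{theorem}

The theorems are proved in Section \ref{S4}, where we also show that $\Sigma$
is empty for small $N$.

\subsection{Estimates for the potentials.}

In Lemmas \ref{lm1}--\ref{lm5} the number $N>0$ is fixed and constants may
depend on it.

\begin{lemma}\label{lm1}
{\rm(i)} If $\vartheta\in\dot H^1$ is axisymmetric then
$\int_\Pi\vartheta^4\rd r\rd z\leq C\|\nabla\vartheta\|_2^4$.
In particular $\int_\Pi u^4\rd r\rd z\leq C\|u\|^4$ for $u\in\sU$.\\
{\rm(ii)} For a slab $Z=\{i<z<i+1\}$ and $u\in\sU$ let
$a(Z)=\int_Z(|\nabla u|^2+r^{-2}u^2)\rd x$. Then
$\int_{Z\cap\{r<R\}}u^4\rd r\rd z\leq C_R\,a(Z)^2$.
\end{lemma}

\begin{proof}
For (i) we may take $\vartheta$ smooth with compact support. Then
\[
\int_\Pi\vartheta^4\rd r\rd z=-4\int_\Pi r\vartheta^3\partial_r\vartheta\rd r\rd z
\leq C\|\vartheta\|_6^3\|\nabla\vartheta\|_2 ,
\]
and Sobolev's inequality applies. For (ii), on the cylinder $Z\cap\{r<R\}$ we
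have $\int r^{-1}u^4\rd x\leq\|u/r\|_2\|u\|_6^3$ and
$\|u\|_6^2\leq C_R\,a(Z)$.
\end{proof}

\begin{lemma}\label{lm2}
Let $0\leq g\leq K$, $u\in\sU$ and $\Gamma=\int\gamma g<\infty$. Then
$\|\rho_\pm\|_{6/5}\leq C\Gamma^{5/6}$, and $\varphi=(4\pi|x|)^{-1}*\rho$ lies
in $\dot H^1$ with $\|\nabla\varphi\|_2\leq C\Gamma^{5/6}$.
The field $-\nabla\varphi$ is the unique solution of $\dv E=\rho$ of least
$L^2$-norm.
\end{lemma}

\begin{proof}
For each $P>0$ we have
$\rho_\sigma\leq\frac43\pi KP^3+P^{-1}\int\gamma f_\sigma\rd p$.
Optimising in $P$ gives $\|\rho_\sigma\|_{4/3}\leq C\Gamma^{3/4}$, and we
interpolate with $\|\rho_\sigma\|_1\leq C\Gamma$.
The bound for $\varphi$ follows from Sobolev's inequality.
If $\dv E=\rho$ then $E+\nabla\varphi$ is divergence-free, hence orthogonal to
$\nabla\varphi$.
\end{proof}

\begin{lemma}\label{lm3}
Let $s_n$ and $s$ be states with $u_n\to u$ in $\sU$. Then
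$f_{\pm,n}\to f_\pm$ in $L^1$ if and only if $g_n\to g$ in $L^1$.
\end{lemma}

\begin{proof}
Let $g_n'$ represent $(f_+,f_-)$ in the variables defined by $u_n$, so that
\[
g_n'(\sigma,\ell,\xi)=g(\sigma,\ell+r(u-u_n),\xi),\qquad
\|g_n-g_n'\|_1=\sum_\sigma\|f_{\sigma,n}-f_\sigma\|_1 .
\]
It suffices to show that $g_n'\to g$ in $L^1$, and we may suppose $u_n\to u$
almost everywhere.
The maps $g\mapsto g_n'$ are linear isometries of $L^1$. The claim therefore
follows from Scheff\'e's lemma for continuous $g\geq0$, and by density in
general.
\end{proof}

\section{Relaxed minimisers and their structure.}\label{S3}

We first construct relaxed minimisers, in a way that will also serve for
Theorem \ref{thm2}, and derive their first variation condition.
We then show that for large $N$ they retain all the particles, and that each of
their clusters is a compactly supported steady state.

\begin{lemma}\label{lm4}
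Let $S_n=(g_n,u_n,E_n)$ be ensembles with $D(g_n)\to0$ and
$\limsup W(S_n)\leq W_0$, and let $\tilde g_n=\min\{g_n,K\}1_\Lambda(\ell)$.
Then $\|g_n-\tilde g_n\|_1\to0$. Moreover, after passing to a subsequence,
there is a relaxed minimiser $S$ each of whose non-zero clusters is the weak
limit, in $L^2\times\sU\times L^2$, of axial translates of components of
$(\tilde g_n,u_n,E_n)$. In particular relaxed minimisers exist.
\end{lemma}

\begin{proof}
In the definition of $D$ take $c=K$ for $\ell\in\Lambda$ and $c=0$ otherwise.
This gives $\|g_n-\tilde g_n\|_1\leq D(g_n)$.
Also $\int g_n\leq\int g_0+D(g_n)$, so $H(S_n)$ is bounded.

Divide each copy of $\RR^3$ into slabs $\{i<z<i+1\}$ with $i$ an integer, and
regard slabs in different copies as infinitely distant.
Define $a_n(Z)$ from $u_n$ as in Lemma \ref{lm1}, so that $\sum_Za_n(Z)\leq C$.
Choose distinct slabs $Z_n^1,Z_n^2,\dots$, each maximising $a_n$ among the
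slabs not yet chosen. Every slab other than the first $I$ then has
$a_n(Z)\leq C/I$.
By a diagonal argument we may suppose, for each pair $i,i'$, that either the
relative position of $Z_n^i$ and $Z_n^{i'}$ is eventually constant or their
distance tends to infinity. The first alternative is an equivalence relation.

From the $k$th equivalence class choose an index $i$, take the component of
$(\tilde g_n,u_n,E_n)$ on the copy containing $Z_n^i$, and translate it so that
$Z_n^i$ becomes $\{0<z<1\}$.
Along a further diagonal subsequence these translates converge weakly to some
$(g^k,u^k,E^k)$, and the translates of $u_n$ converge almost everywhere by
Rellich's theorem.
If there are only finitely many classes we complete $S=(g^k,u^k,E^k)_k$ with
zeros.
Since $\int|q|g_n$ is bounded, the equation $\dv E^k=\rho^k$ holds in the limit.

Bounded sets belonging to finitely many different classes have disjoint
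pre-images under the translations when $n$ is large.
Hence weak lower semicontinuity gives, for each $c\geq0$ and each measurable
set $L$ of labels,
\[
\int_L\Phi_g(\alpha,c)\rd\alpha\leq\liminf\int_L\Phi_{g_n}(\alpha,c)\rd\alpha
\leq\int_L\Phi_0(\alpha,c)\rd\alpha ,
\]
so $D(g)=0$. In the same way
\begin{equation}\label{lsc}
\|u\|\leq\liminf\|u_n\|,\quad\|E\|_2\leq\liminf\|E_n\|_2,\quad
\int(T_u-\tau)_+g\leq\liminf\int(T_{u_n}-\tau)_+\tilde g_n .
\end{equation}
For the last inequality, truncate $(T_{u_n}-\tau)_+$ at a fixed height and
restrict it to a bounded set, where it then converges strongly in $L^2$.
Thus $S$ is an ensemble, and it remains to prove
\begin{equation}\label{neg}
\limsup\int(\tau-T_{u_n})_+\tilde g_n\leq\int(\tau-T_u)_+g .
\end{equation}

By \eqref{thresh} we have $(\tau-T_{u_n})_+\leq\min\{\tau_1,|u_n|\}$, and this
function vanishes unless $|q|\leq C$. Fix $\eta,R>0$ and $I\in\NN$.
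The part of the integral over $(Z_n^1\cup\dots\cup Z_n^I)\cap\{r<R\}$ converges
to a part of the right-hand side of \eqref{neg}.
The part where $|u_n|\leq\eta$ is at most $C\eta$.
Since $\tilde g_n\leq K1_\Lambda$, what is left is bounded by a constant times
the $(r,z)$-area of the remaining set. By Lemma \ref{lm1}(ii) this area is at
most
\[
\frac{1}{2\pi R\eta^6}\int u_n^6\rd x
+\frac{C_R}{\eta^4}\sum_{Z\neq Z_n^1,\dots,Z_n^I}a_n(Z)^2
\leq\frac{C}{R\eta^6}+\frac{CC_R}{\eta^4I}.
\]
Letting $I\to\infty$, then $R\to\infty$, then $\eta\to0$ proves \eqref{neg}.
Hence $W(S)\leq W_0$.
\end{proof}

For a relaxed minimiser, Lemma \ref{lm2} shows that $E^k=-\nabla\varphi^k$,
where $\varphi^k$ is the Newtonian potential of $\rho^k$.
We fix Borel representatives of $u$ and $\varphi$.

\begin{lemma}\label{lm5}
Let $S$ be a relaxed minimiser, let $h=T_u+\sigma\varphi-\tau$ and let
$V_\alpha(t)=|\{h(\alpha,\cdot)<t\}|$. Then
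\begin{equation}\label{EL}
g=g_0^*(\alpha,V_\alpha(h))\,1_{\{h<0\}}\quad\mbox{almost everywhere.}
\end{equation}
For the labels with $\omega(\alpha)>0$ there are real numbers
$\kappa(\alpha)\leq\tau(\alpha)$ such that\\
{\rm(i)} $T_u+\sigma\varphi\leq\kappa(\alpha)$ almost everywhere on $\{g>0\}$;\\
{\rm(ii)} for each such $\alpha$ the set $\{T_u+\sigma\varphi<\kappa(\alpha)\}$
has $\xi$-measure at most $\omega_0$;\\
{\rm(iii)} $\Phi_g(\alpha,\cdot)=\Phi_0(\alpha,\cdot)$ for almost every
$\alpha$ with $\kappa(\alpha)<\tau(\alpha)$.
\end{lemma}

\begin{proof}
If $h<t<0$ then $|q|\leq C+|\varphi|$ and, by \eqref{thresh},
$|u|+|\varphi|>|t|$. So
\[
V_\alpha(t)\leq C\int_{|u|+|\varphi|>|t|}(1+|\varphi|)^2\rd r\rd z ,
\]
which by Lemma \ref{lm1}(i) is finite and tends to $0$ as $t\to-\infty$.
The level sets of $h(\alpha,\cdot)$ are null because $h$ is strictly increasing
in $|q|$, so $V_\alpha$ is continuous on $(-\infty,0)$.
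Denote the right-hand side of \eqref{EL} by $\hat g$.
Then $\hat g(\alpha,\cdot)$ is a rearrangement of
$g_0^*(\alpha,\cdot)1_{(0,V_\alpha(0))}$, a curtailment in the terminology of
Douglas \cite{Do}. In particular $D(\hat g)=0$.

Where $\hat g>0$ we have $T_u\leq\tau_1+|\varphi|$, and
\[
\int|\varphi|\hat g\leq\int g_0+C\int_{|\varphi|>1}|\varphi|^3\rd r\rd z<\infty .
\]
Hence $\int\gamma\hat g<\infty$. By Lemma \ref{lm2}, $hg$ and $h\hat g$ are
integrable, and for $0\leq\lambda\leq1$ the function $g+\lambda(\hat g-g)$,
with $u$ and its own Coulomb field, forms an ensemble. This has $D=0$ by
convexity, and
$W=W_0+\lambda\int h(\hat g-g)+O(\lambda^2)$. Therefore
\begin{equation}\label{first}
\int hg\leq\int h\hat g .
\end{equation}

On the other hand, for almost every $\alpha$,
\begin{equation}\label{cake}
\int hg\rd\xi=\int h_+g\rd\xi-\int_{-\infty}^0\int_{h<t}g\rd\xi\rd t ,
\end{equation}
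and similarly for $\hat g$. With $c=c(t)=g_0^*(\alpha,V_\alpha(t))$ we have,
for $t<0$,
\[
\int_{h<t}g\rd\xi\leq\Phi_g(\alpha,c)+cV_\alpha(t)
\leq\Phi_0(\alpha,c)+cV_\alpha(t)
=\int_0^{V_\alpha(t)}g_0^*=\int_{h<t}\hat g\rd\xi .
\]
So \eqref{first} and \eqref{cake} force $g=0$ on $\{h>0\}$, and force equality
in the last display for almost every $t<0$, hence by continuity for every
$t<0$. Equality in its first step means that $g\geq c(t)$ on $\{h<t\}$ and
$g\leq c(t)$ elsewhere.
Using rational $t$ we obtain $c(h+)\leq g\leq c(h-)$ almost everywhere on
$\{h<0\}$. The monotone function $c$ has countably many jumps and the level
sets of $h$ are null, so \eqref{EL} follows.

Finally put
$\kappa(\alpha)=\tau(\alpha)+\sup\{t<0\mid V_\alpha(t)<\omega(\alpha)\}$.
Then (ii) is immediate, and (i) holds because $g_0^*(\alpha,\cdot)$ vanishes on
$[\omega(\alpha),\infty)$. If $\kappa(\alpha)<\tau(\alpha)$ then
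$V_\alpha(0)\geq\omega(\alpha)$, which gives (iii).
\end{proof}

In the rest of this section $c$ and $C$ denote positive constants depending
only on $G$, $b$ and $m_\pm$.

\begin{lemma}\label{lm6}
Every relaxed minimiser satisfies
\[
H(S)+\tau_0\Big(\int g_0-\int g\Big)\leq CN^{3/5}.
\]
\end{lemma}

\begin{proof}
Let $Y=\{R<r<2R,\ 0<z<R,\ |q|<\delta\}\subset X$, where $\delta=C/R$ is chosen
to make $|Y|=\omega_0$, and let $g'=N\nu_\sigma(\ell)\omega_0^{-1}1_Y$.
For $t\geq0$ we have
$\Phi_{g'}(\alpha,t)=(N\nu_\sigma(\ell)-t\omega_0)_+\leq\Phi_0(\alpha,t)$, with
equality at $t=0$. The charge density of $g'$ vanishes by (A2).
Let $u'=\frac12br\,\vartheta(x/R)$, where $\vartheta$ is a fixed smooth radial
function of compact support equal to $1$ on $\{|x|\leq3\}$.
Then $\|u'\|^2=CR^3$. On $Y$ we have $w_\ell-u'=\ell/r$, so
$T_{u'}\leq CR^{-2}$. Comparison with the cluster $(g',u',0)$ gives
\[
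H(S)+\int\tau g_0-\int\tau g\leq C(NR^{-2}+R^3).
\]
Take $R=N^{1/5}$, and recall that $\Phi_g(\alpha,0)\leq\Phi_0(\alpha,0)$.
\end{proof}

The next lemma is the only place where we need $\nu_+\neq\nu_-$.
At bounded distance from the axis a slow particle has $\ell\approx-\psi$, so a
slow and nearly neutral plasma there has nearly the same distribution of $\ell$
in both species. A fixed fraction of our plasma must therefore lie far from the
axis, where $w_\ell$ hardly depends on $\ell$.

\begin{lemma}\label{lm7}
Let $\varepsilon_0=\tau_0/8$. If $N$ is large then, for every relaxed
minimiser, the set
\[
\Omega=\{(k,r,z)\mid |w_\ell(r)-u^k(r,z)|\leq\varepsilon_0
\mbox{ for all }\ell\in\Lambda\}
\]
has area $|\Omega|\geq cN^{1/5}$.
\end{lemma}

\begin{proof}
By (A2) we can choose $\chi\in C_c^\infty(0,\infty)$ with
$\int\chi(\nu_+-\nu_-)=1$.
Put $R=2\ell_1/\varepsilon_0$, let $\eta(r)$ be a smooth cut-off equal to $1$
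for $r\leq R$ and $0$ for $r\geq2R$, and let $\zeta=\chi(-\psi)\eta(r)$.
On the set $\{\psi<0,\ r<2R\}$, outside which $\zeta$ vanishes, we have
$u>br/2$, $|\psi|\leq ru$ and $|\nabla\psi|\leq u+r|\nabla u|$. Hence
\[
|\zeta|\leq C|u|,\qquad|\nabla\zeta|\leq C(|\nabla u|+|u|/r).
\]
So $\zeta\in\dot H^1$ on each copy, and Lemma \ref{lm6} gives
\[
\Big|\int\sigma\zeta g\Big|=\Big|\int E\cdot\nabla\zeta\rd x\Big|
\leq C\|E\|_2\|u\|\leq CN^{3/5}.
\]
For $r\leq R$, \eqref{ptheta} gives
$|\chi(\ell)-\zeta|\leq C\min\{1,|\ell+\psi|\}
\leq C\min\{1,|p_\theta|\}\leq CT^{1/2}$, and
$\int T^{1/2}g\leq CN^{4/5}$ by Lemma \ref{lm6} and the Cauchy--Schwarz
inequality. Consequently, for $N\geq1$,
\[
N=\int\sigma\chi(\ell)g_0\leq\int\sigma\chi(\ell)g+CN^{3/5}
\leq C\int_{r>R}g+CN^{4/5}.
\]
The integral of $g$ over $\{T>N^{-1/5}\}$ is also at most $CN^{4/5}$.
So, for large $N$, its integral over $\{r>R,\ T\leq N^{-1/5}\}$ is at least
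$cN$.

On this last set $|q|^2+(w_\ell-u)^2\leq CN^{-1/5}\leq\varepsilon_0^2/4$, while
$|w_{\ell'}-w_\ell|\leq\ell_1/R=\varepsilon_0/2$ for $\ell,\ell'\in\Lambda$.
Its points with $\ell\in\Lambda$ therefore lie over $\Omega$. Since $g\leq CN$,
we conclude that $cN\leq CN\cdot N^{-1/5}|\Omega|$.
\end{proof}

\begin{lemma}\label{lm8}
If $N$ is large then every relaxed minimiser satisfies
$\Phi_g(\alpha,\cdot)=\Phi_0(\alpha,\cdot)$ for almost every $\alpha$, and
\begin{equation}\label{bound}
T_u\leq\tau_0/2,\quad|u|\geq\tau_0/2\quad\mbox{almost everywhere on }\{g>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_\sigma$ be the supremum of $\kappa(\sigma,\ell)$ over the $\ell$
with $\omega(\sigma,\ell)>0$. We claim first that
\begin{equation}\label{sum}
\kappa_++\kappa_-\leq4\varepsilon_0=\tau_0/2 .
\end{equation}
Suppose $\kappa(+,\ell)+\kappa(-,\ell')>4\varepsilon_0$. Then at every point
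either $\kappa(+,\ell)-\varphi>2\varepsilon_0$ or
$\kappa(-,\ell')+\varphi>2\varepsilon_0$.
On $\Omega\times\{|q|<\varepsilon_0\}$ we have $T_u<2\varepsilon_0$ for both
labels, so this set is covered by the two corresponding sets of
Lemma \ref{lm5}(ii). Thus $2\pi^2\varepsilon_0^2|\Omega|\leq2\omega_0$, which
contradicts Lemma \ref{lm7} for large $N$.

We claim next that $\kappa_\pm\geq0$. Suppose $a:=-\kappa_->0$.
By Lemma \ref{lm5}(iii) no negative particles are lost, so $\int\rho\rd x\leq0$
by (A2). By Lemma \ref{lm5}(i) we have $\varphi\geq a$ wherever $\rho_->0$.
Put $\tilde\varphi=\min\{\varphi,a\}$. This belongs to $\dot H^1$ on each copy,
and is not identically zero because $\rho_-\neq0$. Then
\[
a\int\rho\rd x=\int\rho(a-\tilde\varphi)\rd x+\int\rho\tilde\varphi\rd x
=\int\rho_+(a-\tilde\varphi)\rd x+\|\nabla\tilde\varphi\|_2^2>0,
\]
a contradiction. Exchanging the species shows that $\kappa_+\geq0$.

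Now \eqref{sum} yields $\kappa_\pm\leq\tau_0/2<\tau_0$, and
Lemma \ref{lm5}(iii) gives $\Phi_g=\Phi_0$.
Since $\kappa_+\geq0$ the function $(\varphi-\kappa_+)_+$ belongs to
$\dot H^1$, and $\rho_+=0$ where it is positive, by Lemma \ref{lm5}(i). Hence
\[
\|\nabla(\varphi-\kappa_+)_+\|_2^2=\int\rho(\varphi-\kappa_+)_+\rd x\leq0 .
\]
Thus $\varphi\leq\kappa_+$, and likewise $\varphi\geq-\kappa_-$.
On $\{g>0\}$ we therefore have
$T_u\leq\kappa_\sigma-\sigma\varphi\leq\kappa_++\kappa_-\leq\tau_0/2$, and
\eqref{thresh} completes the proof.
\end{proof}

\begin{lemma}\label{lm9}
Let $N$ be large and let $(g,u,E)$ be a non-zero cluster of a relaxed
minimiser. Put
\[
J=\frac1r\iint\frac{w_\ell-u}{\gamma}\,g\rd q\rd\alpha,\qquad
M=\int_{\RR^3}rJ\rd x=\int\frac{\ell+\psi}{\gamma}\,g .
\]
Then $g\neq0$, and\\
{\rm(i)} $ue_\theta=(4\pi|x|)^{-1}*(Je_\theta)$, and
$\langle u,u'\rangle_\sU=\int Ju'\rd x$ for all $u'\in\sU$;\\
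{\rm(ii)} with $B=-\curl(ue_\theta)$ the cluster is a steady solution of
\eqref{VM} having properties {\rm(i)} and {\rm(ii)} of Theorem \ref{thm1};\\
{\rm(iii)} $0<bM\leq2H(g,u,E)$.
\end{lemma}

\begin{proof}
If $g$ were zero, minimality would make $u$ and $E$ zero as well.
The momenta are bounded by \eqref{bound}, so $\rho_\pm$ and $J$ lie in
$L^1\cap L^\infty(\RR^3)$. We have
\begin{equation}\label{deriv}
\partial_uT_u=-(w_\ell-u)/\gamma,\qquad0\leq\partial_u^2T_u\leq1/m_\sigma ,
\end{equation}
so varying $u$ with $g$ and $E$ fixed gives the second statement of (i).
By symmetry the Newtonian potential of $Je_\theta$ has the form
$\bar ue_\theta$ with $\bar u\in\sU$. It satisfies the same identity, so
$\bar u=u$.

It follows that $A=-ue_\theta$ and $\varphi$ belong to $C^1(\RR^3)$ and tend to
zero at infinity. Being continuous and azimuthal, $A$ vanishes on the axis.
So $\{|u|\geq\tau_0/2\}$ is a compact set disjoint from the axis, and by
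\eqref{bound} it contains the supports of $\rho_\pm$.
The form of $f_\sigma$ is given by \eqref{EL}.
As $g$ is even in $q$, the current is $j=-Je_\theta$, so
$\curl B=-\Delta A=j$ and the steady Maxwell equations hold.
The characteristic vector field of the Vlasov equation is continuous and
divergence-free, and annihilates the $C^1$ functions $\gamma+\sigma\varphi$ and
$\ell$. Hence $F(\gamma+\sigma\varphi,\ell)$ is a distributional solution of
the steady Vlasov equation in these fields for every bounded $C^1$ function
$F$. This property survives bounded pointwise limits, so it holds for every
bounded Borel $F$. This proves (ii).

For (iii) replace the cluster by
\[
g(\alpha,r/\lambda,z/\lambda,\lambda q),\qquad\lambda^{-1}u(x/\lambda),\qquad
\lambda^{-2}E(x/\lambda),
\]
where $\lambda>0$. This preserves $\Phi_g$ and the equation $\dv E=\rho$.
The energy becomes
\[
\int\Big(\sqrt{m_\sigma^2+\lambda^{-2}|q|^2
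+\lambda^{-2}(\ell/r-u+\lambda^2br/2)^2}-m_\sigma\Big)g
+\frac{\|u\|^2+\|E\|_2^2}{2\lambda}.
\]
Its derivative vanishes at $\lambda=1$, which is the virial identity
\[
bM=\int\frac{|p|^2}{\gamma}\,g+\tfrac12\|u\|^2+\tfrac12\|E\|_2^2 .
\]
Since $T\leq|p|^2/\gamma\leq2T$, (iii) follows.
\end{proof}

\section{Proofs of the Existence, Compactness and Stability Theorems}\label{S4}

\subsection{Proof of Theorem \ref{thm1}}\label{proof1}

Take $N$ large enough for Lemmas \ref{lm8} and \ref{lm9}, and let $S$ be any
relaxed minimiser. We show that it has exactly one non-zero cluster, and then
identify $\Sigma$.

\bigskip

\noindent
{\bf Excluding Dichotomy.}\\
Suppose there are at least two non-zero clusters.
Let $Q_k=\int\rho^k\rd x$ and $P_k=\int z\rho^k\rd x$.
By Lemma \ref{lm8} and (A2) we have $\sum_kQ_k=0$.
After renumbering, the first two clusters are therefore non-zero and satisfy
either
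\[
\mbox{(a) }\ Q_1Q_2<0,\qquad\mbox{or}\qquad\mbox{(b) }\ Q_1=Q_2=0 .
\]
Reflecting one cluster in the plane $z=0$ produces another relaxed minimiser,
so we may also suppose $P_1P_2\geq0$.

Let a subscript $d$ denote translation by $de_3$.
Form an ensemble $S'$ by replacing the first cluster by
$(g^1+g^2_d,\,u^1+u^2_d,\,E^1+E^2_d)$ and the second by zero.
For large $d$ the supports of $g^1$ and $g^2_d$ are disjoint, so $\Phi_g$ is
unchanged and $W(S')\geq W(S)$.

Let $x=(r,\theta,z)$ and $y=(r',\theta',z')$ range over bounded sets, and put
$\Delta_d=((d+z'-z)^2+r^2+r'^2)^{1/2}$. As $d\to\infty$,
\begin{equation}\label{multi}
\begin{split}
\frac1{|x-y-de_3|}&=\frac1{\Delta_d}
+\frac{rr'\cos(\theta-\theta')}{d^3}+O(d^{-4}),\\
\frac1{\Delta_d}&=\frac1d-\frac{z'-z}{d^2}
+\frac{2(z'-z)^2-r^2-r'^2}{2d^3}+O(d^{-4}).
\end{split}
\end{equation}
By Lemma \ref{lm9}(i) we have, on the supports of $\rho^1_\pm$,
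\[
u^2_d(x)=\int\frac{J^2(y)\cos(\theta-\theta')}{4\pi|x-y-de_3|}\rd y
=\frac{rM_2}{8\pi d^3}+O(d^{-4}).
\]
Similarly $u^1=O(d^{-3})$ on the support of $g^2_d$. Hence
\[
I_d:=\langle u^1,u^2_d\rangle_\sU=\int J^1u^2_d\rd x=\int J^2_du^1\rd x
=\frac{M_1M_2}{8\pi d^3}+O(d^{-4}).
\]
In passing from $S$ to $S'$ the magnetic energy changes by $I_d$.
By \eqref{deriv}, the kinetic energy of each of the two clusters changes by
$-I_d+O(d^{-6})$. Therefore
\[
W(S')-W(S)=\iint\frac{\rho^1(x)\rho^2(y)}{4\pi|x-y-de_3|}\rd x\rd y
-\frac{M_1M_2}{8\pi d^3}+O(d^{-4}).
\]
In case (a) the right-hand side is $Q_1Q_2/(4\pi d)+O(d^{-2})$.
In case (b), by \eqref{multi} and axisymmetry, it is
\[
-\frac{4P_1P_2+M_1M_2}{8\pi d^3}+O(d^{-4}),
\]
and $M_1M_2>0$ by Lemma \ref{lm9}(iii).
In either case $W(S')<W(S)$ for large $d$, a contradiction.

\bigskip

\noindent
{\bf Identifying the minimisers.}\\
Every relaxed minimiser thus has a single non-zero cluster $(g,u,E)$.
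By Lemma \ref{lm8} this defines, with $B=-\curl(ue_\theta)$, a state in $\sR$,
whose energy is $W_0+\int\tau g_0$.
On the other hand, any $s\in\sR$ with associated ensemble $S$ satisfies
\[
H(s)=W(S)+\int\tau g_0+\tfrac12\|B+\curl(ue_\theta)\|_2^2\geq W_0+\int\tau g_0 .
\]
Since relaxed minimisers exist, we have
\begin{equation}\label{H0}
H_0=W_0+\int\tau g_0 ,
\end{equation}
and $\Sigma$ consists exactly of the states obtained from them.
Lemma \ref{lm9}(ii) shows that these are steady and satisfy (i) and (ii).

\bigskip

\noindent
{\bf Reversal of the field.}\\
Suppose $\psi\geq0$ everywhere. By \eqref{bound}, $\gamma$ is bounded on
$\{g>0\}$ independently of $N$, so $M\geq\ell_0\int\gamma^{-1}g\geq cN$.
But $M\leq CN^{3/5}$ by Lemmas \ref{lm6} and \ref{lm9}(iii).
This is impossible for large $N$, so (iii) holds once $N_0$ is large enough.
\qedsymbol

\subsection{Proof of Theorem \ref{thm2}}

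The functions $\Phi_{g_n}(\cdot,0)-\Phi_0(\cdot,0)$ have integrals tending to
zero and positive parts tending to zero in $L^1$. They therefore tend to zero
in $L^1$, and so $\int\tau g_n\to\int\tau g_0$.
By \eqref{H0}, the ensembles associated with the $s_n$ satisfy the hypotheses
of Lemma \ref{lm4}.
By Subsection \ref{proof1}, the resulting relaxed minimiser has one non-zero
cluster $(g,u,E)$, which defines a state $s\in\Sigma$.
After translating a subsequence we thus have $\tilde g_n\to g$, $u_n\to u$ and
$E_n\to E$ weakly, and $u_n\to u$ almost everywhere.

As in \eqref{lsc} we have $\int T_ug\leq\liminf\int T_{u_n}g_n$. Now
\[
H(s_n)=\int T_{u_n}g_n+\tfrac12\|u_n\|^2+\tfrac12\|E_n\|_2^2
+\tfrac12\|B_n+\curl(u_ne_\theta)\|_2^2 .
\]
Each of the four terms has lower limit at least the corresponding term of
$H(s)=H_0$, while $\limsup H(s_n)\leq H_0$. So each converges to that term.
Hence $u_n\to u$ strongly in $\sU$, and $E_n\to E$ and $B_n\to B$ strongly in
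$L^2$.

Next,
\[
\|\tilde g_n\|_2^2=2\int\!\!\int_0^K\Phi_{\tilde g_n}(\alpha,c)\rd c\rd\alpha
\leq\|g_0\|_2^2+2KD(g_n),
\]
and $\|g_0\|_2=\|g\|_2$, so $\tilde g_n\to g$ strongly in $L^2$.
Thus $g_n\to g$ in measure. As $\int g_n\to\int g$, Scheff\'e's lemma gives
$g_n\to g$ in $L^1$, and then $f_{\pm,n}\to f_\pm$ in $L^1$ by Lemma \ref{lm3}.
The kinetic energies converge, so
$\sum_\sigma\int\gamma f_{\sigma,n}\to\sum_\sigma\int\gamma f_\sigma$.
A second use of Scheff\'e's lemma gives $\|s_n-s\|_\fX\to0$.
\qedsymbol

\subsection{Proof of Theorem \ref{thm3}}

If the theorem is false, there are $\varepsilon>0$, admissible solutions $s_n$
and times $t_n$ with
\[
\dist_\fX(s_n(0),\Sigma)\to0,\qquad\dist_\fX(s_n(t_n),\Sigma)\geq\varepsilon .
\]
Axial translations preserve $\Sigma$, the norm and admissibility, and
Theorem \ref{thm2} shows that $\Sigma$ is compact modulo these translations.
We may therefore suppose $s_n(0)\to s\in\Sigma$.
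Then $H(s_n(0))\to H_0$, and $g_n(0)\to g$ in $L^1$ by \eqref{split} and
Lemma \ref{lm3}. By admissibility,
\[
D(g_n(t_n))\leq D(g_n(0))\to0,\qquad\int g_n(t_n)\to\int g_0,\qquad
\limsup H(s_n(t_n))\leq H_0 .
\]
Theorem \ref{thm2} now gives $\dist_\fX(s_n(t_n),\Sigma)\to0$ along a
subsequence, a contradiction.
\qedsymbol

\bigskip

\noindent
{\bf Examples.}

Take $B=0$ and any bounded axisymmetric $f_\pm\geq0$ with compact support in
$\{\ell>0\}$, with equal integrals, and with non-zero total canonical angular
momentum. The corresponding $G$ satisfies (A1) and (A2).
So for all large $N$ there is a stable set of field-reversed rings having the
same invariants $\Phi_g$ as $(Nf_+,Nf_-)$.

\bigskip

\noindent
{\bf Remark.}
Some lower bound on $N$ is necessary, because $\Sigma$ is empty for small $N$.
Indeed, $T_u<\tau$ means $|q|^2+(w_\ell-u)^2<2b\ell$, which implies
$|q|^2\leq C\min\{1,|u|\}$ and $|u|\geq br/2-C$.
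With \eqref{thresh} this gives $\int(\tau-T_u)_+\rd q\leq Cu^2/r$.
Hence, for $s\in\sR$ and small $N$,
\[
H(s)-\int\tau g_0\geq\int(T_u-\tau)_+g+(\tfrac12-CN)\|u\|^2>0,
\]
the inequality being strict when $u=0$ because then $T_u>\tau$ almost
everywhere.
Now take $B=0$, $E=-\nabla\varphi$ and
\[
g=g_0^*(\alpha,4\pi^2\delta^3z)\quad\mbox{on }
\{|r-\sqrt{2\ell/b}\,|<\delta,\ |q|<\delta,\ z>0\},
\]
with $g=0$ elsewhere. For small $\delta$ this is a state in $\sR$.
As $\delta\to0$ we have $T-\tau\to0$ uniformly on its support.
Also $\rho_\pm\leq C\delta^2$, so $\|\rho\|_{6/5}\to0$ and $\|E\|_2\to0$.
Thus $H_0=\int\tau g_0$, and this value is not attained.
We do not know whether the theorems remain true for large $N$ when
$\nu_+=\nu_-$.

\end{document}
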